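\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{{\em Proof.}}{\mbox{}\hfill $\Box$\medskip}
\newenvironment{ex}{\noindent{\bf Example. }}{\smallskip}
\newenvironment{rem}{\noindent{\bf Remark. }}{\smallskip}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Pf}{Pf}
\title{A bounded Littlewood identity of Pfaffian type\\ for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a bounded version, for arbitrary $q$ and $t$, of the Pfaffian
Littlewood identity of Betea, Wheeler, Zinn-Justin and Rains. This answers a
question of Rains and Warnaar~\cite{RW}. The answer involves a nonsymmetric
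Macdonald polynomial of type $D_n$, whose expansion in ordinary Macdonald
polynomials we also determine.
\end{abstract}

\section{Introduction}
Throughout, $n=2N$ is a positive even integer, $m$ is a positive integer,
$X=(x_1,\ldots,x_n)$, and $q,t,u$ are indeterminates. Our notation for
partitions and symmetric functions is that of~\cite{Ma}. In particular
$P_\la(X)=P_\la(X;q,t)$ is the Macdonald polynomial, $a(s)$ and $l(s)$ are the
arm and the leg of a cell $s$, and $(z;q)_k=(1-z)\cdots(1-zq^{k-1})$. Put
\begin{eqnarray*}
b_\la&=&\prod_{\substack{s\in\la\\ l(s)\ \mathrm{even}}}
\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}},\\
b_{\la,m}&=&b_\la\prod_{\substack{(i,j)\in\la\\ i\ \mathrm{odd}}}
\frac{1-q^{m-j+1}t^{i-1}}{1-q^{m-j}t^{i}},\\
g_\la(u)&=&\prod_{i=1}^N\left(1-uq^{\la_{2i}}t^{n-2i}\right).
\end{eqnarray*}
Macdonald's analogue of Littlewood's identity for partitions with even
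columns is~\cite[VI.7, Ex.~4]{Ma}
\begin{equation}\label{mac}
\sum_{\la'\ \mathrm{even}}b_\la P_\la(X)
=\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty}.
\end{equation}
For any even number of variables define $\Phi$ and $\Phi_k$ by
$$
\Phi(X;u)=\prod_{i<j}\frac{1-tx_ix_j}{x_i-x_j}\,
\Pf\left(\frac{x_i-x_j}{1-x_ix_j}-u\,\frac{x_i-x_j}{1-tx_ix_j}\right)
=\sum_{k\geq0}(-u)^k\Phi_k(X),
$$
with $\Phi=1$ when there are no variables. The following refinement of
(\ref{mac}) was conjectured by Betea, Wheeler and Zinn-Justin~\cite{BWZ} in
their work on the six-vertex model. Rains~\cite{Ra} proved it by means of his
elliptic interpolation kernel.

\begin{theo}[Betea--Wheeler--Zinn-Justin, Rains]\label{th:bwz} We have
$$
\sum_{\la'\ \mathrm{even}}b_\la\,g_\la(u)P_\la(X)
=\Phi(X;u)\prod_{i<j}\frac{(qtx_ix_j;q)_\infty}{(qx_ix_j;q)_\infty}.
$$
\end{theo}

For a lattice model proof of the case $q=0$ see~\cite{WZ}, and for related
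identities for spin Hall--Littlewood functions see~\cite{FG,Ga}.

In another direction, Rains and Warnaar~\cite{RW} found a \emph{bounded}
version of (\ref{mac}), the case $q=0$ of which is due to Jouhet and
Zeng~\cite{JZ}. Let $\Par^+$ be the set of partitions $\la\subseteq(m^n)$ with
$\la'$ even, let $\om=(m/2,\ldots,m/2)$, and let $P^{D_n}_\om$ be the symmetric
Macdonald polynomial of type $D_n$ with highest weight $\om$.

\begin{theo}[Rains--Warnaar]\label{th:rw} We have
$$
\sum_{\la\in\Par^+}b_{\la,m}P_\la(X)=(x_1\cdots x_n)^{m/2}P^{D_n}_\om(X;q,t).
$$
\end{theo}

In \cite[Section~6.3, Open Problem~4]{RW} they ask for bounded analogues of two
Littlewood identities of Pfaffian type; the problem is recalled in the recent
paper~\cite{Rob}. One of the two identities concerns Schur functions and is not
considered here. The other is theorem~\ref{th:bwz}, and we shall solve the
problem for it.

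The factor $g_\la(u)$ destroys the symmetry of type $D_n$ in
theorem~\ref{th:rw}, so nonsymmetric polynomials are needed. Let $E_\om$ be the
monic nonsymmetric Macdonald polynomial of type $D_n$ indexed by
$\om$~\cite{Ch,Ma2} (our conventions are given in section~2), and set
$$
E_m(X)=(x_1\cdots x_n)^{m/2}E_\om(x_1^{-1},\ldots,x_n^{-1};q,t).
$$
We first show that this polynomial is itself a bounded Littlewood sum.

\begin{theo}\label{th:E} For every $m\geq1$,
$$
\sum_{\la\in\Par^+}b_{\la,m}
\prod_{i=1}^N\frac{q^{\la_{2i}}-q^mt^{2i-2}}{1-q^mt^{2i-2}}\,P_\la(X)=E_m(X).
$$
\end{theo}

For a subset $I$ of $[n]=\{1,\ldots,n\}$, let $\bar I$ be its complement,
$X_I=(x_i)_{i\in I}$ and $x_I=\prod_{i\in I}x_i$. Let $X^I$ be obtained from
$X$ by inverting the $x_i$ with $i\in I$. For disjoint sets $I,J$ put
$$
\pi(I,J)=\prod_{i\in I,\,j\in J}\frac{x_i-tx_j}{x_i-x_j},\qquad
\Pi_I=\pi(I,\bar I)\prod_{\substack{i<j\\ i,j\in I}}\frac{x_ix_j-t}{x_ix_j-1}.
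$$
Here is the bounded version of theorem~\ref{th:bwz}.

\begin{theo}\label{th:main} For every $m\geq1$,
$$
\sum_{\la\in\Par^+}b_{\la,m}\,g_\la(u)P_\la(X)
=\sum_{\substack{I\subseteq[n]\\ |I|\ \mathrm{even}}}
\Pi_I\,\Psi_I(u)\,x_I^m\,E_m(X^I),
$$
where
$$
\Psi_I(u)=\sum_{k=0}^N(-u)^k(q^m;t^2)_k\,(uq^mt^{2k};t^2)_{N-k}\,
\Phi_k(X_{\bar I}).
$$
\end{theo}

In this identity the weight $g_\la(u)$ is kept and the Pfaffian is deformed.
One can also keep the Pfaffian and deform the weight. Put
$$
w_k(\la)=\sum_{1\leq i_1<\cdots<i_k\leq N}\ \prod_{j=1}^k
t^{n-2i_j}\,\frac{q^{\la_{2i_j}}-q^mt^{2j-2}}{1-q^mt^{2j-2}},
$$
so that $\sum_k(-u)^kw_k(\la)$ becomes $g_\la(u)$ when $q^m$ is replaced by $0$.

\begin{theo}\label{th:pf} For every $m\geq1$,
$$
\sum_{\la\in\Par^+}b_{\la,m}\Big(\sum_{k=0}^N(-u)^kw_k(\la)\Big)P_\la(X)
=\sum_{\substack{I\subseteq[n]\\ |I|\ \mathrm{even}}}
\Pi_I\,\Phi(X_{\bar I};u)\,x_I^m\,E_m(X^I).
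$$
\end{theo}

\begin{rem}
The functions $\Phi_k$ are explicit. The Pfaffian of
$\big((x_i-x_j)/(1-x_ix_j)\big)$ is the product of its entries above the
diagonal~\cite{St}. Expanding the Pfaffian of a sum of two matrices therefore
gives
$$
\Phi_k(X)=t^{k(k-1)}\sum_{|J|=2k}\ \prod_{i\in J,\,j\notin J}
\frac{1-tx_ix_j}{x_i-x_j}\prod_{\substack{i<j\\ i,j\notin J}}
\frac{1-tx_ix_j}{1-x_ix_j}.
$$
In particular $\Phi_0(X)=\prod_{i<j}(1-tx_ix_j)/(1-x_ix_j)$, and
$\Pi_I=\pi(I,\bar I)\Phi_0(X_I^{-1})$ for $|I|$ even.
\end{rem}

Theorem~\ref{th:E} is proved in section~2. In section~3 we show that the sums
in theorems~\ref{th:main} and~\ref{th:pf} are built from $E_m$ by operators
which depend neither on $q$ nor on $m$, and we compute these operators at $q=0$
by partial fractions. The proofs use theorem~\ref{th:bwz} only for $q=0$ and do
not use theorem~\ref{th:rw}. Both are recovered in section~4, along with two
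further consequences.

\section{Proof of theorem~\ref{th:E}}
We need two facts from~\cite[Ch.~VI]{Ma}. Let
$f(z)=(tz;q)_\infty/(qz;q)_\infty$. The first is the branching rule
\begin{equation}\label{branch}
P_\la(X)=\sum_\nu\psi_{\la/\nu}\,x_n^{|\la|-|\nu|}P_\nu(x_1,\ldots,x_{n-1}),
\end{equation}
where $\nu$ \emph{interlaces} $\la$, that is
$\la_1\geq\nu_1\geq\la_2\geq\cdots\geq\nu_{n-1}\geq\la_n$, and
\begin{equation}\label{psi}
\psi_{\la/\nu}=\prod_{1\leq i\leq j\leq n-1}
\frac{f(q^{\nu_i-\nu_j}t^{j-i})\,f(q^{\la_i-\la_{j+1}}t^{j-i})}
{f(q^{\la_i-\nu_j}t^{j-i})\,f(q^{\nu_i-\la_{j+1}}t^{j-i})}.
\end{equation}
For the second, let $\tau_i$ be the substitution $x_i\mapsto qx_i$, let
$\tau_J=\prod_{i\in J}\tau_i$, and put
$$
D(u)=\sum_{J\subseteq[n]}(-u)^{|J|}t^{\binom{|J|}{2}}\pi(\bar J,J)\,\tau_J .
$$
Then
\begin{equation}\label{eig}
D(u)P_\la(X)=\prod_{i=1}^n(1-uq^{\la_i}t^{n-i})\,P_\la(X).
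\end{equation}
We write $D_i(u)$ for the analogous operator in the $n-1$ variables other
than~$x_i$.

Besides $\Par^+$ we use the set $\Par^-$ of partitions with
$$
\la_1=m,\quad \la_2=\la_3,\quad\ldots,\quad\la_{n-2}=\la_{n-1},\quad\la_n=0.
$$
A partition $\nu\subseteq(m^{n-1})$ interlaces exactly one element of each set,
namely
\begin{eqnarray*}
\nu^+&=&(\nu_1,\nu_1,\nu_3,\nu_3,\ldots,\nu_{n-1},\nu_{n-1}),\\
\nu^-&=&(m,\nu_2,\nu_2,\ldots,\nu_{n-2},\nu_{n-2},0).
\end{eqnarray*}
If $c(\nu)=\nu_1-\nu_2+\cdots+\nu_{n-1}$ is the number of odd columns of $\nu$,
then $|\nu^+|-|\nu|=c(\nu)$ and $|\nu^-|-|\nu|=m-c(\nu)$. The first equality in
the next lemma goes back to Macdonald's proof of~(\ref{mac}).

\begin{lem}\label{l:coef}
There are coefficients $b^-_\la\in\Q(q,t)$, $\la\in\Par^-$, such that for all
$\nu\subseteq(m^{n-1})$,
$$
b_{\nu^+,m}\,\psi_{\nu^+/\nu}=b_{\nu,m}=b^-_{\nu^-}\,\psi_{\nu^-/\nu}.
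$$
\end{lem}
\begin{proof}
Put $\nu_0=m$, $\nu_n=0$ and $f^{(r)}_{ij}=f(q^{\nu_i-\nu_j}t^{j-i-r})$. Among
the pairs $1\leq i<j\leq n-1$, let $U_r$ be the product of the $f^{(r)}_{ij}$
with $i,j$ odd, $V_r$ the product of the $f^{(r)}_{ij}$ with $i,j$ even, and
$M$ the product of the $f^{(1)}_{ij}$ with $j-i$ odd. With $1\leq i\leq n-1$,
let also
$$
L=\prod_{i\ \mathrm{odd}}f^{(1)}_{0i},\quad
R=\prod_{i\ \mathrm{odd}}f^{(1)}_{in},\quad
B=f^{(2)}_{0n}\prod_{i\ \mathrm{even}}f^{(2)}_{0i}f^{(2)}_{in},\quad
C=\prod_{i\ \mathrm{odd}}f(q^mt^{i-1}).
$$
Since $f(z)/f(qz)=(1-tz)/(1-qz)$, grouping the cells of each row according to
their legs gives
$$
b_\la=\prod_{\substack{i\leq j\\ j-i\ \mathrm{even}}}
\frac{f(q^{\la_i-\la_j}t^{j-i})}{f(q^{\la_i-\la_{j+1}}t^{j-i})},\qquad
\frac{b_{\la,m}}{b_\la}=\prod_{i\ \mathrm{odd}}
\frac{f(q^mt^{i-1})}{f(q^{m-\la_i}t^{i-1})}.
$$
Hence
\begin{equation}\label{bs}
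b_{\nu,m}=f(1)^{n-1}\frac{C\,U_0V_0}{MLR},\qquad
b_{\nu^+,m}=f(1)^{N}\frac{C\,U_0}{U_2LR}.
\end{equation}

Now take $\la=\nu^\pm$ in (\ref{psi}). Call an index $i\in[n-1]$ \emph{double}
if it is odd in the case of $\nu^+$, or even in the case of $\nu^-$; then
$\la_i=\la_{i+1}=\nu_i$. Fix $1\leq i<j\leq n-1$ and collect the factors which
involve $\nu_i-\nu_j$. The first factor of the numerator gives $f^{(0)}_{ij}$.
The second gives $f^{(0)}_{ij}(f^{(1)}_{ij})^2f^{(2)}_{ij}$ if $i$ and $j$ are
both double. The denominator gives $f^{(0)}_{ij}f^{(1)}_{ij}$ once for each
double index among $i,j$. So the pair contributes
$$
f^{(0)}_{ij},\qquad 1/f^{(1)}_{ij}\qquad\mbox{or}\qquad f^{(2)}_{ij},
$$
according as none, one or both of its indices are double. In the same way a
pair $(i,i)$ contributes $1$ if $i$ is double and $f(1)$ otherwise. For
$\la=\nu^-$, the factors which involve $\la_1=\nu_0$ or $\la_n=\nu_n$ contribute
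$B/(LR)$ in addition. Thus
\begin{equation}\label{psis}
\psi_{\nu^+/\nu}=f(1)^{N-1}\frac{U_2V_0}{M},\qquad
\psi_{\nu^-/\nu}=f(1)^{N}\frac{U_0V_2B}{MLR}.
\end{equation}
Formulas (\ref{bs}) and (\ref{psis}) give the first equality of the lemma. They
also give $b_{\nu,m}/\psi_{\nu^-/\nu}=f(1)^{N-1}CV_0/(V_2B)$, which depends only
on $\nu^-$.
\end{proof}

For $\la\in\Par^-$ put
$h_\la(u)=\prod_{i=1}^{N-1}(1-uq^{\la_{2i+1}}t^{n-2i-1})$, and define
$$
S^+(u)=\sum_{\la\in\Par^+}b_{\la,m}\,g_\la(u)P_\la(X),\qquad
S^-(u)=\sum_{\la\in\Par^-}b^-_\la\,h_\la(u)P_\la(X).
$$
The eigenvalue in (\ref{eig}) equals
\begin{equation}\label{eig2}
\begin{cases}
g_\la(u)\,g_\la(tu)&\mbox{if }\la\in\Par^+,\\
(1-u)(1-uq^mt^{n-1})\,h_\la(u)\,h_\la(tu)&\mbox{if }\la\in\Par^-.
\end{cases}
\end{equation}
Define operators $\sigma_I$ by $(\sigma_IF)(X)=x_I^mF(X^I)$, and write
$\sigma_i=\sigma_{\{i\}}$. On our two sums, inverting a variable can be
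expressed by a difference operator in the other variables.

\begin{lem}\label{l:refl} For $1\leq i\leq n$,
$$
\sigma_iS^+(u)=D_i(u)\sum_{\la\in\Par^-}\frac{b^-_\la P_\la(X)}{h_\la(u)},\qquad
\sigma_iS^-(u)=D_i(u)\sum_{\la\in\Par^+}\frac{b_{\la,m}P_\la(X)}{g_\la(u)}.
$$
\end{lem}
\begin{proof}
By symmetry we may take $i=n$. For any function $\phi$ on partitions,
(\ref{branch}) and lemma~\ref{l:coef} give
\begin{eqnarray}
\sum_{\la\in\Par^+}b_{\la,m}\phi(\la)P_\la(X)
&=&\sum_{\nu\subseteq(m^{n-1})}b_{\nu,m}\,\phi(\nu^+)\,x_n^{c(\nu)}P_\nu,
\label{plus}\\
\sum_{\la\in\Par^-}b^-_{\la}\phi(\la)P_\la(X)
&=&\sum_{\nu\subseteq(m^{n-1})}b_{\nu,m}\,\phi(\nu^-)\,x_n^{m-c(\nu)}P_\nu,
\nonumber
\end{eqnarray}
where $P_\nu=P_\nu(x_1,\ldots,x_{n-1})$. The operator $\sigma_n$ exchanges
$x_n^{c(\nu)}$ and $x_n^{m-c(\nu)}$, while $D_n(u)$ multiplies $P_\nu$ by
$$
\prod_{j=1}^{n-1}(1-uq^{\nu_j}t^{n-1-j})=g_{\nu^+}(u)\,h_{\nu^-}(u).
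$$
Both identities therefore hold term by term in $\nu$.
\end{proof}

For $i\in K\subseteq[n]$ put $a_i(K)=\pi(\{i\},K\setminus\{i\})$, and write
$[k,n]=\{k,\ldots,n\}$.

\begin{lem}\label{l:op} We have
\begin{eqnarray}
(1-t)\sum_{i=1}^na_i([n])D_i(u)&=&D(u)-t^nD(u/t),\label{op1}\\
\sum_{i=1}^na_i([n])D_i(u)-\sum_{i=2}^na_i([2,n])D_i(u)
&=&t^{n-1}D(u/t)+t^{n-2}u\,\tau_1D_1(u).\qquad\label{op2}
\end{eqnarray}
\end{lem}
\begin{proof}
Let $|K|=k$. The finite residues of
$\frac{z-v}{z(z-tv)}\prod_{j\in K}\frac{z-tx_j}{z-x_j}$ add up to $1$, whence
\begin{equation}\label{res}
\sum_{i\in K}a_i(K)\frac{x_i-v}{x_i-tv}
=\frac{1-t^{k-1}}{1-t}+t^{k-1}\prod_{j\in K}\frac{v-x_j}{tv-x_j}.
\end{equation}
For $v=0$ this reads $\sum_{i\in K}a_i(K)=(1-t^k)/(1-t)$.

We compare the coefficients of
$(-u)^{|J|}t^{\binom{|J|}{2}}\pi(\bar J,J)\tau_J$, and put $K=\bar J$. In
$a_i([n])D_i(u)$ this coefficient is $a_i(K)$ if $i\in K$, and $0$ otherwise.
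Its sum over $i$ is $(1-t^k)/(1-t)$, which proves (\ref{op1}).

Next, $a_i([2,n])=a_i([n])(x_i-x_1)/(x_i-tx_1)$. So the coefficient in the
second sum of (\ref{op2}) is given by (\ref{res}) with $v=x_1$. The coefficient
on the left of (\ref{op2}) is thus
$$
t^{k-1}-t^{k-1}\prod_{j\in K}\frac{x_1-x_j}{tx_1-x_j},
$$
where the product vanishes unless $1\in J$. These two terms are the
coefficients in $t^{n-1}D(u/t)$ and in $t^{n-2}u\,\tau_1D_1(u)$ respectively.
\end{proof}

We now recall the nonsymmetric polynomials of type $D_n$ from~\cite{Ch} and
\cite[Ch.~5]{Ma2}. Let $y_i=x_i^{-1}$, and consider the span over
$\Q(q^{1/2},t)$ of the monomials $y^\eta$ with
$\eta\in\Z^n\cup(\frac12+\Z)^n$. For $1\leq i<n$ let $s_i$ exchange $y_i$ and
$y_{i+1}$, and put
$$
T_i=t+\frac{ty_i-y_{i+1}}{y_i-y_{i+1}}\,(s_i-1).
$$
Let $s_n$ and $s_0$ be the involutions $y_n\mapsto1/y_n$ and $y_1\mapsto q/y_1$.
The Hecke algebra of type $D_n$ is generated by $T_1,\ldots,T_{n-1}$ and
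$s_nT_{n-1}s_n$. Up to a power of $t$, the Cherednik operators attached to the
coordinate vectors are
$$
Y_1=s_0T_1\cdots T_{n-1}s_nT_{n-1}\cdots T_1,\qquad
Y_{i+1}=t\,T_i^{-1}Y_iT_i^{-1}.
$$
The polynomials $E_\eta=y^\eta+\mbox{lower terms}$ form a basis of joint
eigenfunctions, and the eigenvalue of $Y_i$ on $E_\eta$ is $q^{-\eta_i}$ times a
power of $t$. Hence a joint eigenfunction whose eigenvalues are all of the form
$q^{-m/2}t^r$ is a multiple of $E_\om$.

We also use the formula
$\sum_{w}T_wF=\sum_{w}w\big(F\prod_{i<j}\frac{y_i-ty_j}{y_i-y_j}\big)$ for the
symmetrizer of a symmetric group~\cite[\S5.5]{Ma2}. Apply it to
$y_k,\ldots,y_n$ and split the sums into cosets of the stabilizer of $y_n$. For
symmetric $F$ this gives
\begin{equation}\label{coset}
(1+T_{n-1}+T_{n-2}T_{n-1}+\cdots+T_k\cdots T_{n-1})\,\sigma_nF
=\sum_{i=k}^na_i([k,n])\,\sigma_iF.
\end{equation}

Let $u_0=q^{-m}t^{2-n}$ and $F=S^+(u_0)$. For $\la\in\Par^-$ we have
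$h_\la(u_0)\neq0$, and $D(u_0/t)P_\la=0$ by (\ref{eig2}). Subtract the case
$k=2$ of (\ref{coset}) from the case $k=1$, and apply lemma~\ref{l:refl} and
(\ref{op2}). The result is
\begin{equation}\label{key}
T_1\cdots T_{n-1}\sigma_nF=q^{-m}\tau_1\sigma_1F.
\end{equation}
Put $\widetilde F=y^\om F$. The $T_i$ commute with multiplication by $y^\om$, and
$$
s_n\widetilde F=y^\om\sigma_nF,\qquad
s_0\widetilde F=q^{-m/2}y^\om\tau_1\sigma_1F.
$$
So (\ref{key}) says that
$T_1\cdots T_{n-1}s_n\widetilde F=q^{-m/2}s_0\widetilde F$. As $\widetilde F$ is
symmetric, $T_i\widetilde F=t\widetilde F$ for $1\leq i<n$. It follows that
$Y_1\widetilde F=q^{-m/2}t^{n-1}\widetilde F$, and by induction that
$Y_i\widetilde F=q^{-m/2}t^{n-i}\widetilde F$ for all $i$.

Therefore $F$ is a multiple of $E_m$. The constant term of $F$ is
$g_\emptyset(u_0)\neq0$ and that of $E_m$ is $1$. Since
$$
\frac{g_\la(u_0)}{g_\emptyset(u_0)}
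=\prod_{i=1}^N\frac{q^{\la_{2i}}-q^mt^{2i-2}}{1-q^mt^{2i-2}},
$$
theorem~\ref{th:E} follows.

\section{Proof of theorems~\ref{th:main} and~\ref{th:pf}}
For $0\leq k\leq N$ put
$$
G_k=\sum_{\la\in\Par^+}b_{\la,m}\,w_k(\la)P_\la(X),\qquad
p_k(u)=(-u)^k(uq^mt^{2k};t^2)_{N-k}.
$$
Theorem~\ref{th:E} states that $G_N=t^{N(N-1)}E_m$. We claim that
\begin{equation}\label{newton}
S^+(u)=\sum_{k=0}^Np_k(u)\,(q^m;t^2)_k\,G_k.
\end{equation}
To see this, expand the factors $i=1,\ldots,N$ of $g_\la(u)$ in turn by means of
$$
1-uq^{\la_{2i}}t^{n-2i}=\big(1-uq^mt^{n-2(i-j+1)}\big)
-ut^{n-2i}\big(q^{\la_{2i}}-q^mt^{2j-2}\big),
$$
where $j-1$ is the number of earlier factors in which the second term was
chosen. If the second term is chosen $k$ times in all, the chosen first terms
have product $(uq^mt^{2k};t^2)_{N-k}$. Thus
$g_\la(u)=\sum_kp_k(u)(q^m;t^2)_kw_k(\la)$, which is (\ref{newton}).

Both theorems are therefore consequences of
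\begin{equation}\label{goal}
G_k=\sum_{|I|\ \mathrm{even}}\Pi_I\,\Phi_k(X_{\bar I})\,\sigma_IE_m
\qquad(0\leq k\leq N).
\end{equation}
To prove this we introduce the operator
$\A=(1-t)\sum_{i=1}^na_i([n])\,\sigma_i$.

\begin{lem}\label{l:rec} For $1\leq k\leq N$ we have
$\A^2G_k=\alpha_kG_k+\beta_kG_{k-1}$, where
$$
\alpha_k=(t^k-t^{n-k})^2,\qquad
\beta_k=(t^{k-1}-t^{n-k})(t^{k-1}-t^{n-k+1})\neq0.
$$
\end{lem}
\begin{proof}
Lemma~\ref{l:refl}, (\ref{op1}) and (\ref{eig2}) give
\begin{eqnarray*}
\A S^-(u)&=&S^+(tu)-t^nS^+(u/t),\\
\A S^+(u)&=&(1-u)(1-uq^mt^{n-1})S^-(tu)\\
&&{}-t^n(1-u/t)(1-uq^mt^{n-2})S^-(u/t).
\end{eqnarray*}
The $p_k$ form a basis of the polynomials in $u$ of degree at most $N$. Likewise
the polynomials $r_k(u)=(-u)^k(uq^mt^{2k+1};t^2)_{N-1-k}$, $0\leq k<N$, form a
basis in degree at most $N-1$. Write $S^+=\sum_kp_kS_k^+$ and
$S^-=\sum_kr_kS_k^-$. For $0\leq k<N$, cancelling common factors shows that
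$$
p_k(tu)-t^np_k(u/t)=(t^k-t^{n-k})\,r_k(u)
$$
and
\begin{multline*}
(1-u)(1-uq^mt^{n-1})\,r_k(tu)-t^n(1-u/t)(1-uq^mt^{n-2})\,r_k(u/t)\\
=(t^k-t^{n-k})\,p_k(u)+(t^k-t^{n-k-1})(1-q^mt^{2k})\,p_{k+1}(u).
\end{multline*}
Moreover $p_N(tu)=t^np_N(u/t)$. With $S_N^-=0$, we deduce
\begin{eqnarray*}
\A S_k^-&=&(t^k-t^{n-k})S_k^+,\\
\A S_k^+&=&(t^k-t^{n-k})S_k^-+(t^{k-1}-t^{n-k})(1-q^mt^{2k-2})S_{k-1}^-,
\end{eqnarray*}
for $0\leq k\leq N$ and $1\leq k\leq N$ respectively. Hence
$$
\A^2S_k^+=\alpha_kS_k^++\beta_k(1-q^mt^{2k-2})S_{k-1}^+.
$$
By (\ref{newton}) we have $S_k^+=(q^m;t^2)_kG_k$, and the lemma follows.
\end{proof}

Define operators $R_N=t^{N(N-1)}$ and
$R_{k-1}=\beta_k^{-1}(\A^2-\alpha_k)R_k$, so that $G_k=R_kE_m$. The $\sigma_i$
are commuting involutions, and $\sigma_I(\phi F)=\phi(X^I)\,\sigma_IF$ for every
rational function $\phi$. These rules do not involve $q$ or $m$. Moving the
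$\sigma_i$ to the right in $R_k$, we obtain
\begin{equation}\label{univ}
G_k=\sum_{|I|\ \mathrm{even}}R_{k,I}\,\sigma_IE_m,
\end{equation}
with coefficients $R_{k,I}\in\Q(t,X)$ which are \emph{independent of $q$ and
$m$}. So we can compute them at $q=0$, where $P_\la$, $b_{\la,m}$ and $w_k(\la)$
are all regular. For this we use Macdonald's partial fraction
method~\cite[III.5, Ex.~5]{Ma}. The case $u=0$ of the next lemma is
in~\cite{JZ}.

\begin{lem}\label{l:hl} Let $H_m$ be the value of $S^+(u)$ at $q=0$. For all
$m\geq1$,
$$
H_m=\sum_{|I|\ \mathrm{even}}\Pi_I\,\Phi(X_{\bar I};u)\,x_I^m.
$$
\end{lem}
\begin{proof}
Let $2n_i$ be the multiplicity of $i$ in $(\la_1,\ldots,\la_n)$, where $\la'$ is
even. At $q=0$,
$$
g_\la(u)=(u;t^2)_{n_0},\qquad b_\la=\prod_{i\geq1}(t;t^2)_{n_i},\qquad
b_{\la,m}=\prod_{i=1}^{m-1}(t;t^2)_{n_i}.
$$
Moreover, by \cite[III, (2.2)]{Ma},
$$
P_\la(X;0,t)=\sum_\gamma x^\gamma\prod_{\gamma_i>\gamma_j}
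\frac{x_i-tx_j}{x_i-x_j},
$$
where $\gamma$ runs over the distinct permutations of $(\la_1,\ldots,\la_n)$.

In the rest of the proof all subsets of $[n]$ have even size. For
$F\subseteq G$ put
$$
\kappa(F,G)=(t;t^2)_{|G\setminus F|/2}\,\pi(F,G\setminus F),\qquad
\rho(F)=(u;t^2)_{|\bar F|/2}\,\pi(F,\bar F).
$$
Encode $\gamma$ by the sets $F_r=\{i:\gamma_i>m-r\}$, $1\leq r\leq m$. Then
$$
H_m=\sum_{F_1\subseteq\cdots\subseteq F_m}x_{F_1}\cdots x_{F_m}\,
\kappa(F_1,F_2)\cdots\kappa(F_{m-1},F_m)\,\rho(F_m).
$$
As $\kappa(F,F)=1$, collecting equal sets gives
\begin{equation}\label{gf}
\sum_{m\geq1}H_mz^m=\sum_{k\geq1}\ \sum_{F_1\subsetneq\cdots\subsetneq F_k}
\rho(F_k)\prod_{r=1}^k\frac{zx_{F_r}}{1-zx_{F_r}}
\prod_{r=2}^k\kappa(F_{r-1},F_r).
\end{equation}
The same computation turns the case $q=0$ of theorem~\ref{th:bwz} into
\begin{equation}\label{chain}
\Phi(X;u)=\sum_{k\geq0}\
\sum_{\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_k}
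\rho(F_k)\prod_{r=1}^k\frac{x_{F_r}}{1-x_{F_r}}\,\kappa(F_{r-1},F_r).
\end{equation}
This is an identity of rational functions, valid for any even number of
variables.

The right side of (\ref{gf}) is a rational function of $z$. It is bounded at
infinity and has at most simple poles, at the points $z=1/x_I$. Hence
$H_m=\sum_IC_Ix_I^m$ for $m\geq1$, where $C_I$ is the value at $z=1/x_I$ of
(\ref{gf}) multiplied by $1-zx_I$. Only the chains which contain $I$ contribute
to $C_I$. Their sum is the product of a sum over the part of the chain above
$I$ and a sum over the part below $I$.

Above $I$, replace each set $F$ by $F\setminus I$. Then $zx_F=x_{F\setminus I}$,
and the factors $\pi(I,\cdot)$ which split off from $\kappa$ and $\rho$ have
product $\pi(I,\bar I)$. By (\ref{chain}) the first sum is
$\pi(I,\bar I)\Phi(X_{\bar I};u)$.

Below $I$, replace each $F$ by $I\setminus F$, which reverses the chain. Then
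$zx_F=1/x_{I\setminus F}$, and inverting the variables changes $\pi(A,B)$ into
$\pi(B,A)$. The smallest set $F_1$ of the original chain becomes the complement
in $I$ of the largest set of the new one, and it carries the weight
$1=(0;t^2)_{|F_1|/2}$. By (\ref{chain}) the second sum is $\Phi(X_I^{-1};0)$.

Thus $C_I=\Pi_I\,\Phi(X_{\bar I};u)$.
\end{proof}

At $q=0$ we have $E_m=1$ by theorem~\ref{th:E}, and (\ref{newton}) becomes
$H_m=\sum_k(-u)^kG_k$. Comparing (\ref{univ}) with lemma~\ref{l:hl}, we find
$$
\sum_{|I|\ \mathrm{even}}\big(R_{k,I}-\Pi_I\Phi_k(X_{\bar I})\big)\,x_I^m=0
\qquad\mbox{for all }m\geq1.
$$
The $x_I$ are distinct and nonzero, so $R_{k,I}=\Pi_I\Phi_k(X_{\bar I})$. Now
(\ref{univ}), for arbitrary $q$, is exactly (\ref{goal}). This proves
theorems~\ref{th:main} and~\ref{th:pf}.

\medskip
The proof also identifies the space spanned by the refined sums. Let $W$ be the
Weyl group of type $D_n$ and let $V$ be the span of the $E_\eta$ with
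$\eta\in W\om$.

\begin{coro}
The polynomials $y^\om G_k$, $0\leq k\leq N$, form a basis of the space of
elements of $V$ which are symmetric in $y_1,\ldots,y_n$.
\end{coro}
\begin{proof}
Let $\Sigma=1+T_{n-1}+\cdots+T_1\cdots T_{n-1}$. By (\ref{coset}), for symmetric
$F$ we have $y^\om\A^2F=(1-t)^2\,\Sigma\,(s_n\Sigma s_n)\,y^\om F$. The operator
on the right lies in the Hecke algebra of type $D_n$, which preserves
$V$~\cite[\S5.4]{Ma2}. So $y^\om G_k=y^\om R_kE_m\in V$.

For $\la=(m^{2j})$, the coefficient $w_k(\la)$ is zero if $k>N-j$ and nonzero if
$k=N-j$. Hence the $G_k$ are linearly independent. Finally, an element of $V$ is
determined by its coefficients at the $y^\eta$ with $\eta\in W\om$, and $W\om$
consists of $N+1$ orbits of the symmetric group. So the space in question has
dimension at most $N+1$.
\end{proof}

\section{Some special cases}

\textbf{The limit $m\to\infty$.}
We work in $\Q(t)[u][[q,x_1,\ldots,x_n]]$, after clearing the denominators in
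theorem~\ref{th:main}, which do not depend on $m$. By theorem~\ref{th:E}, the
coefficient of $P_\la$ in $E_m$ is divisible by $q^{|\la|/2}$ and tends to
$q^{|\la|/2}b_\la$. So (\ref{mac}) gives
$$
\lim_{m\to\infty}E_m(X)=\prod_{i<j}\frac{(qtx_ix_j;q)_\infty}{(qx_ix_j;q)_\infty}.
$$
The degree of $P_\la$ in each variable is $\la_1\leq|\la|/2$. Hence, for
$I\neq\emptyset$, every term of $x_I^mE_m(X^I)$ has total degree at least $m$ in
$q,x_1,\ldots,x_n$. Only the term $I=\emptyset$ survives in the limit, and
$\Psi_\emptyset(u)\to\Phi(X;u)$. Thus theorem~\ref{th:main} tends to
theorem~\ref{th:bwz}, and so does theorem~\ref{th:pf}. In particular we have
deduced theorem~\ref{th:bwz} from its case $q=0$ without elliptic functions.

\medskip
\textbf{The case $u=0$.}
Since $\Pi_I\Phi_0(X_{\bar I})=\Phi_0(X^I)$, theorem~\ref{th:main} reads
\begin{equation}\label{u0}
\sum_{\la\in\Par^+}b_{\la,m}P_\la(X)
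=\sum_{|I|\ \mathrm{even}}\sigma_I\Big(E_m(X)\prod_{i<j}
\frac{1-tx_ix_j}{1-x_ix_j}\Big).
\end{equation}
By \cite[\S\S5.5, 5.7]{Ma2}, the symmetrization
$$
\sum_{w\in W}w\Big(E_\om\prod_{i<j}\frac{1-ty_j/y_i}{1-y_j/y_i}\cdot
\frac{1-t/(y_iy_j)}{1-1/(y_iy_j)}\Big)
$$
is a multiple of $P_\om^{D_n}(y_1,\ldots,y_n)$. As $E_\om$ is symmetric, the sum
over the permutations only produces a nonzero constant, and what remains is
$y^\om$ times the right side of (\ref{u0}). The left side of (\ref{u0}) has
constant term $1$, and $-1\in W$ because $n$ is even. This gives
theorem~\ref{th:rw}.

\medskip
\textbf{The case $q=t$.}
Here $b_{\la,m}=1$ and $P_\la$ is the Schur function. For $\la\in\Par^+$ the
numbers $\la_i+n-i$ form $N$ disjoint pairs $\{l+1,l\}$ with $0\leq l\leq m+n-2$,
and $g_\la(u)$ is the product of the factors $1-ut^l$. Let
$v_l=(x_1^l,\ldots,x_n^l)$. Taking the $N$th exterior power of
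$\sum_l(1-ut^l)\,v_{l+1}\wedge v_l$, we get
$$
S^+(u)\prod_{i<j}(x_i-x_j)
=\Pf\Big((x_i-x_j)\sum_{l=0}^{m+n-2}(1-ut^l)(x_ix_j)^l\Big).
$$
For $u=u_0$, theorem~\ref{th:E} turns this into a closed formula for the
nonsymmetric polynomial.

\begin{coro} Let $d=m+n-2$. For $q=t$,
$$
E_m(X)=\frac{\Pf\Big((x_i-x_j)\sum_{l=0}^{d}(1-t^{l-d})(x_ix_j)^l\Big)}
{(t^{-d};t^2)_N\prod_{i<j}(x_i-x_j)}.
$$
\end{coro}

\textbf{The case $x_n=a$.}
If the last variable is regarded as a parameter, then (\ref{plus}) removes the
parity condition on the columns. We obtain an identity in an odd number of
variables, in which $a$ counts the odd columns.

\begin{coro} Let $X=(x_1,\ldots,x_{n-1},a)$. For every $m\geq1$,
\begin{multline*}
\sum_{\nu\subseteq(m^{n-1})}a^{c(\nu)}\,b_{\nu,m}
\prod_{i=1}^N\left(1-uq^{\nu_{2i-1}}t^{n-2i}\right)P_\nu(x_1,\ldots,x_{n-1})\\
=\sum_{\substack{I\subseteq[n]\\ |I|\ \mathrm{even}}}
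\Pi_I\,\Psi_I(u)\,x_I^m\,E_m(X^I).
\end{multline*}
\end{coro}

\end{document}
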